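\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MZ}{M_{\mathrm{grid}}}
\newcommand{\Tl}{T_{\mathrm{loc}}}
\newcommand{\Tg}{T_{\mathrm{glob}}}
\newcommand{\g}{\mathbf{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exact Thresholds for Popular Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a set of density $\alpha$ in $[N]^2$, or in $G\times G$ with $G$ a finite abelian group, what density of corners $(x,y),(x+d,y),(x,y+d)$ can be guaranteed for a single $d\neq0$? By work of Mandache and Berger, this threshold lies between the solution $m(\alpha)$ of a variational problem and its largest convex minorant $m'(\alpha)$.

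We close this gap in $[N]^2$ for all $\alpha\ge1/2$: the threshold is $m'(\alpha)$. We also compute $m'$ on an interval ending at $1$. There it is piecewise linear, with vertices $\big((k-1)(k-2)/k^2,\ (k-1)(k-2)^4/k^5\big)$ for all large integers $k$.

In groups the answer is different. The threshold equals $m'$ at these vertices but is strictly larger at every density between them, and we find the excess up to a constant factor. In particular $m$ is not convex. Finally, at density $3/4$ both thresholds equal $13/32$.
\end{abstract}

\section{Introduction}

Bergelson, Host and Kra \cite{bhk} asked whether a dense set of integers must have a popular difference, that is, some $d\ne0$ which occurs in about as many arithmetic progressions as it would in a random set. Green \cite{green} and Green and Tao \cite{greentao} showed that it must for progressions of length $3$ and $4$.

The Corners Theorem of Ajtai and Szemer\'edi \cite{as} invites the same question in two dimensions. For a subset $A$ of $G\times G$ or of $[N]^2$, write
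\[S_d=\{(x,y):(x,y),(x+d,y),(x,y+d)\in A\}.\]
Fix a family of finite abelian groups whose orders $N$ tend to infinity. Let $M(\alpha)$ be the largest number such that every $A\subset G\times G$ of density at least $\alpha$ has $|S_d|\ge(M(\alpha)-o(1))N^2$ for some $d\neq0$. Define $\MZ(\alpha)$ in the same way for subsets of $[N]^2$. This is the popular difference density of the corner in the terminology of \cite{ssz}.

Building on an ergodic example of Chu \cite{chu}, Mandache \cite{mandache} showed that these thresholds can be smaller than $\alpha^3$, and connected them with the following problem. A \emph{kernel} is a function $f:X_1\times X_2\times X_3\to[0,1]$ on a product of finite probability spaces, and its \emph{density} is $\E f$. Let $f_i$ be the average of $f$ over the $i$th variable, and put
\[T(f)=\E f_1f_2f_3,\qquad m(\alpha)=\inf\{T(f):\E f=\alpha\}.\]
This agrees with Mandache's definition by \cite[Lemma 1]{mandache}. Let $m'$ be the largest convex function below $m$. Mandache proved that $M\le m$ for all families, and that $M\ge m'$ for $\mathbb F_p^n$. Berger \cite{berger} extended the lower bound to all finite abelian groups and to the grid. Thus
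\begin{equation}\label{known}
m'\le M\le m,\qquad m'\le\MZ\le m.
\end{equation}

For small $\alpha$, Mandache's estimates $\alpha^4\le m(\alpha)\le C\alpha^{3.13}$ were improved by Fox, Sah, Sawhney, Stoner and Zhao \cite{fsssz}, who showed that $m(\alpha)=\alpha^{4-o(1)}$ and $m(\alpha)/\alpha^4\to\infty$. Donoso and Sun \cite{ds} had found the exponent $4$ in the ergodic setting. Mandache observed that the gap in \eqref{known} disappears if $m$ is convex. As far as we know, this has remained undecided, and no value of $m$, $M$ or $\MZ$ was known for any $0<\alpha<1$.

Our first result determines the threshold in the grid.

\begin{theorem}\label{grid}
For all $1/2\le\alpha\le1$, we have $\MZ(\alpha)=m'(\alpha)$.
\end{theorem}

To state the others, for real $\kappa\ge2$ put
\[\alpha_\kappa=\frac{(\kappa-1)(\kappa-2)}{\kappa^2},\qquad
\psi(\alpha_\kappa)=\frac{(\kappa-1)(\kappa-2)^4}{\kappa^5},\]
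and let $\|\kappa\|$ be the distance from $\kappa$ to the nearest integer.

\begin{theorem}\label{groups}
There are absolute constants $k_0,c,C>0$ such that, for every family of groups and every real $\kappa\ge k_0$,
\[\psi(\alpha_\kappa)+c\frac{\|\kappa\|}{\kappa^3}\le M(\alpha_\kappa)\le m(\alpha_\kappa)\le\psi(\alpha_\kappa)+C\frac{\|\kappa\|}{\kappa^3}.\]
\end{theorem}

\begin{theorem}\label{polygon}
If $k_0$ is large enough, then for every integer $k\ge k_0$ we have $m'(\alpha_k)=\psi(\alpha_k)$, and $m'$ is linear on $[\alpha_k,\alpha_{k+1}]$. Moreover, for every real $\kappa\ge k_0$,
\[\frac c2\,\frac{\|\kappa\|}{\kappa^3}\le M(\alpha_\kappa)-m'(\alpha_\kappa)\le C\frac{\|\kappa\|}{\kappa^3}.\]
In particular, neither $M$ nor $m$ is convex.
\end{theorem}

\begin{theorem}\label{threequarters}
We have $\MZ(3/4)=M(3/4)=m(3/4)=13/32$.
\end{theorem}

So $\MZ$ is known explicitly on a whole interval ending at $1$. On that interval, the lower bound $M\ge m'$ is sharp only at a discrete set of densities, and at every other density the thresholds in $[N]^2$ and $(\mathbb Z/N\mathbb Z)^2$ differ. Theorem~\ref{threequarters} shows that the example from which Mandache's upper bound is built is optimal at its density.

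Our model here is the problem of minimising triangles in a graph of given density. The curve $\psi$ plays the part of Goodman's bound \cite{goodman}, the polygon $m'$ that of Bollob\'as's bound \cite{bollobas}, and the arches of $m$ above it resemble those found by Razborov \cite{razborov}. We use Goodman's idea of comparing triangles with paths of length two.

In Section~\ref{construction} we prove Theorem~\ref{grid}. In Section~\ref{regularity} we prove a regularity statement which tracks two counts at once: corners whose difference lies in a Bohr set, and all corners. The bound $M\ge m'$ uses only the first, and the second is what lets us pass it. In Section~\ref{bounds} we prove the remaining theorems.

Throughout, $\{i,j,l\}=\{1,2,3\}$ when these letters index coordinates, and $\lesssim$ and $O(\cdot)$ hide absolute constants unless a subscript is shown. We begin with a simple bound that will be used twice.

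\begin{lemma}\label{parseval}
If $\alpha\ge1/4$ and $\sigma=\sqrt{\alpha(1-\alpha)/3}$, then $m(\alpha)\ge\alpha^3-\sigma^3$. Consequently $m(\alpha)\ge\alpha^3-1/40$ for all $\alpha\in[0,1]$.
\end{lemma}

\begin{proof}
The orthogonal (Hoeffding) decomposition of a kernel of density $\alpha$ gives $f_i=\alpha+a_j(x_j)+a_l(x_l)+U_i(x_j,x_l)$, where the last three terms have mean zero in each of their variables. Also $\sum\|U_i\|_2^2\le\operatorname{Var}f\le3\sigma^2$. Expanding,
\[T(f)=\alpha^3+\alpha\sum_i\|a_i\|_2^2+\sum_i\E a_ja_lU_i+\E U_1U_2U_3.\]
By Cauchy--Schwarz, the second sum is at most $\sigma\sum\|a_i\|_2^2$ in absolute value, and $|\E U_1U_2U_3|\le\prod\|U_i\|_2\le\sigma^3$. The first assertion follows because $\sigma\le\alpha$. For the second, note that $\sigma^3\le12^{-3/2}<1/40$, and that $\alpha^3<1/40$ when $\alpha<1/4$.
\end{proof}

\section{Construction}\label{construction}

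The inequality $\MZ\ge m'$ is \cite[Corollary 1.3]{berger}, so Theorem~\ref{grid} requires only a construction. We place two copies of Mandache's random set side by side. Corners which meet both copies may be too likely, but a difference producing many of them also pushes many corners out of the grid.

\begin{proof}[Proof of Theorem~\ref{grid}]
Let $\e>0$. Choose kernels $f,f'$ with densities $a,a'$, and $\lambda\in[0,1]$, such that
\[\lambda a+(1-\lambda)a'=\alpha,\qquad t:=\lambda T(f)+(1-\lambda)T(f')\le m'(\alpha)+\e.\]
By Lemma~\ref{parseval} and convexity of the cube, $t\ge\alpha^3-1/40\ge1/10$. Hence
\begin{equation}\label{cross}
T(f)+T(f')+t\ge a^3+a'^3+\tfrac1{27}\ge aa',
\end{equation}
the last step being the AM--GM inequality.

For each $n\in[2N]$, sample $X_n,Y_n,Z_n$ from the three spaces of $f$, and $X'_n,Y'_n,Z'_n$ from those of $f'$, all independently. Given these samples, put each $(x,y)\in[N]^2$ in $A$ independently, with probability $f(X_x,Y_y,Z_{x+y})$ if $x\le\lambda N$ and $f'(X'_x,Y'_y,Z'_{x+y})$ otherwise.

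Let $d\ne0$ and $\delta=|d|/N<1$. Any two points of a corner on the same side of the line $x=\lambda N$ share exactly one sample, a different one for each pair. So a corner to the left of the line lies in $A$ with probability $T(f)$, and one to the right with probability $T(f')$. A corner meeting both sides contains two independent points, so it lies in $A$ with probability at most $aa'$.

Up to errors $O(1)$, the numbers of $x$ giving these three cases are $(\lambda-\delta)_+N$, $(1-\lambda-\delta)_+N$ and $\mu N$, where $\mu\le\min(\delta,\lambda,1-\lambda)$. There are $(1-\delta)N$ choices of $y$. By \eqref{cross},
\begin{align*}
\E|S_d|/N^2&\le(1-\delta)\big((\lambda-\mu)T(f)+(1-\lambda-\mu)T(f')+\mu aa'\big)+O(1/N)\\
&\le(1-\delta)(1+\delta)t+O(1/N)\le t+O(1/N).
\end{align*}

Each of the $O(N)$ samples changes $|A|$ and $|S_d|$ by $O(N)$, and each of the $N^2$ final choices changes them by $O(1)$. By the bounded differences inequality \cite{mcdiarmid} and a union bound, with positive probability $|A|=(\alpha+o(1))N^2$ and $|S_d|\le(t+o(1))N^2$ for all $d\ne0$. Adding $o(N^2)$ points makes the density at least $\alpha$.
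\end{proof}

\section{Regularity}\label{regularity}

Let $G$ be an abelian group of order $N$. Following \cite{mandache}, we regard $A$ as a subset of $P=\{x\in G^3:x_1+x_2+x_3=0\}$.

A \emph{model} consists of a finite set $I$, probability measures $\mu_a$ on $I$ for $a\in G$, and, for each $v=(a_1,a_2,a_3)\in P$, a kernel $f^v$ on the product of the spaces $(I,\mu_{a_i})$. Its density is $\E_v\E f^v$. For $a\in G^3$, let $v_i(a)$ be the point of $P$ agreeing with $a$ outside the $i$th coordinate, and let $\mu^a=\mu_{a_1}\times\mu_{a_2}\times\mu_{a_3}$. Define
\[\Tl=\E_{v\in P}T(f^v),\qquad
\Tg=\E_{a\in G^3}\E_{\mu^a}f_1^{v_1(a)}f_2^{v_2(a)}f_3^{v_3(a)}.\]

\begin{theorem}\label{model}
Let $\e>0$ and let $N$ be sufficiently large. For every $A\subset P$ there is a model, with density within $\e$ of $|A|/N^2$, such that
\[\max(\Tl,\Tg)\le\max_{d\ne0}|S_d|/N^2+\e.\]
\end{theorem}

As in \cite{mandache,berger}, the proof alternates arithmetic regularity \cite{green} with graph regularity. For a probability measure $\nu$ on $G$, put $\hat\nu(\xi)=\sum_x\nu(x)\xi(x)$. Fourier coefficients of functions are normalised by averaging.

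\subsection{Arithmetic regularity}

Given a colouring $\chi:G\to I$ and a probability measure $\nu$, let $s,t$ be independent with law $\nu$. Let $\mu_a$ be the law of $\chi(a+s)$. For $v\in P$, put $x^v=v+(s,t,-s-t)$, and let $\pi^v$ be the joint law of the colours of its coordinates.

\begin{lemma}\label{arith}
For every $\chi$ and $\eta>0$, we can choose $\nu$ so that $\sum_\xi|\hat\nu(\xi)|\le C(|I|,\eta)$ and $\E_v\|\pi^v-\mu^v\|_1\le\eta$.
\end{lemma}

\begin{proof}
Let $\eta'$ be a small multiple of $\eta/|I|^3$. The squared moduli of the Fourier coefficients of all the colour classes sum to $1$. For $\delta>0$, at most $\delta^{-2}$ characters therefore carry a coefficient of modulus at least $\delta$. Consider the Bohr set on which all these characters are within $\eta'\delta^2$ of $1$. It has density at least $1/C_\delta$, where $C_\delta$ depends only on $\delta$ and $\eta'$.

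Apply the pigeonhole principle to a rapidly decreasing sequence of values of $\delta$. This gives $\delta>\delta'$, bounded below in terms of $\eta'$, such that $\delta'C_\delta\le\eta'$ and the coefficients with modulus in $[\delta',\delta)$ have sum of squares at most $\eta'^2$. Let $\nu$ be the convolution square of the uniform measure on the Bohr set for $\delta$. Then $\sum|\hat\nu|\le C_\delta$.

Write the indicator of a colour $k_3$ as $H+H'+H''$, collecting its large, intermediate and small Fourier coefficients. Substitute this in
\[\pi^v(k_1,k_2,k_3)=\E_{s,t}\one_{\chi(a_1+s)=k_1}\one_{\chi(a_2+t)=k_2}\one_{\chi(a_3-s-t)=k_3}.\]
The term $H''$ contributes at most $\delta'C_\delta\le\eta'$, by Parseval's identity. The contribution of $H'$ has mean modulus at most $\eta'$ over $v$. Since $H(a_3-s-t)=H(a_3)+O(\eta')$, the term $H$ contributes $\mu_{a_1}(k_1)\mu_{a_2}(k_2)H(a_3)+O(\eta')$. In the same way, $\E_a|\mu_a(k_3)-H(a)|\lesssim\eta'$. Now sum over the triples of colours.
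\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{model}]
Let $A_i:G^2\to\{0,1\}$ be the indicator of the projection of $A$ which forgets the $i$th coordinate, and let $\eta$ be a small multiple of $\e$.

Given a colouring $\chi$, take $\nu$ and $C$ from Lemma~\ref{arith}, and let $F_i$ be the average of $A_i$ over pairs of colour classes. The weak regularity lemma \cite{fk} gives a refinement of $\chi$, with boundedly many colours, whose corresponding averages $F_i'$ satisfy
\begin{equation}\label{cut}
|\E(A_i-F_i')(x,y)b(x)b'(y)|\le\eta/(|I|C^2)\qquad\text{whenever }|b|,|b'|\le1.
\end{equation}
Start from the trivial colouring and iterate. The quantity $\sum\|F_i\|_2^2$ increases and is at most $3$, so within $O(\eta^{-2})$ steps we have $\|F_i'-F_i\|_2\le\eta$ for all $i$. Fix this stage. Then $C$ is bounded in terms of $\eta$.

Let $f^v$ be the probability that $x^v\in A$, conditional on the colours of $x^v$, and let it be $0$ for colours which do not occur. We claim that
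\begin{equation}\label{marginals}
\E_v\E_{\mu^v}|f_i^v-F_i|\lesssim\eta.
\end{equation}
Let $\sigma^v$ be the sign of $f_i^v-F_i$, a function of two colours. The left side is $\E_v\E_{\mu^v}(f^v-F_i)\sigma^v$. Replacing $\mu^v$ by $\pi^v$ costs $O(\eta)$, and leaves the average of $(A_i-F_i)\sigma^v$ at $x^v$.

For random $v$, the point $x^v$ is uniform on $P$, so $F_i'-F_i$ contributes at most $\eta$. For fixed $v$, the density of $(x_j^v,x_l^v)$ on $G^2$ is a linear combination of characters with total coefficient mass at most $C^2$, and $\sigma^v$ is a sum of $|I|$ bounded product functions. So $A_i-F_i'$ contributes at most $\eta$, by \eqref{cut}. This proves \eqref{marginals}, and with it the assertion about density.

Now let $\lambda$ be either $\nu*\nu*\nu$ or the uniform measure. In both cases $\sum|\hat\lambda|\le C$, so $\lambda(0)\le C/N$. We have
\[\sum_d\lambda(-d)\frac{|S_d|}{N^2}=\E_{x\in G^3}N\lambda(x_1+x_2+x_3)A_1A_2A_3.\]
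Expanding $N\lambda$ into characters and using \eqref{cut}, we may replace each $A_i$ by $F_i'$ at cost $O(\eta)$. Each pair of coordinates is uniform under the weight $N\lambda$, so we may then replace $F_i'$ by $F_i$.

The result is $\E_{v\in P}\E_{\mu^v}F_1F_2F_3$ for the first choice of $\lambda$, and $\E_{a\in G^3}\E_{\mu^a}F_1F_2F_3$ for the second. By \eqref{marginals}, these are $\Tl+O(\eta)$ and $\Tg+O(\eta)$. Finally, $d=0$ contributes at most $C/N$.
\end{proof}

\section{Bounds}\label{bounds}

It is convenient to pass to complements. A \emph{system} is a triple $\g=(g_1,g_2,g_3)$ of $[0,1]$-valued functions, where $g_i$ is defined on $X_j\times X_l$ and
\[\E(g_j|x_i)=\E(g_l|x_i)=:d_i(x_i).\]
The three functions have a common mean, the \emph{density} of the system. Every kernel $f$ gives a system $g_i=1-f_i$. Write $t(g)=\E g_1g_2g_3$ and
\begin{equation}\label{expand}
T(\g)=\E\prod_i(1-g_i)=1-3\E g_1+\sum_i\E d_i^2-t(g).
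\end{equation}
Since $g_1g_2g_3\le\frac13\sum_i g_jg_l$, we have
\begin{equation}\label{goodman}
t(g)\le\tfrac13\sum_i\E d_i^2.
\end{equation}

We use the parameters
\[q=1/\kappa,\qquad\gamma=1-2q,\qquad\alpha=\alpha_\kappa,\qquad\beta=1-\alpha=3q-2q^2.\]
The function $\psi$ is smooth near $1$, with $\psi(1)=1$, $\psi'(1)=3$ and $\psi''(1)=52/9$. Direct expansion shows that
\begin{equation}\label{theta}
\psi(\alpha)=1-3\beta+3\beta^2-\theta,\qquad\text{where }\theta=8q^3+12\gamma q^3+6\gamma^2q^3+\gamma^3q^2.
\end{equation}

\subsection{Upper bound}\label{upper}

Let $k$ be an integer nearest to $\kappa$. On $[k]^3$ with the uniform measure, let $f$ be $1$ when the three coordinates are distinct and $0$ otherwise. (We claim no novelty for this example; compare the constructions in \cite{chu,ds}.) Then $\E f=\alpha_k$ and $f_i=(1-2/k)\one_{x_j\ne x_l}$, so $T(f)=\psi(\alpha_k)$.

If $\alpha\le\alpha_k$, multiply $f$ by $\alpha/\alpha_k$. Otherwise multiply $1-f$ by $(1-\alpha)/(1-\alpha_k)$. In either case $T$ is a cubic in the density, whose derivative between $\alpha_k$ and $\alpha$ is $3+O(q)$; in the second case this follows from \eqref{expand}. Also $\psi'=3+O(q)$ there, and $|\alpha-\alpha_k|\lesssim\|\kappa\|q^2$. Hence
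\[m(\alpha)\le\psi(\alpha)+O(\|\kappa\|q^3).\]

\subsection{Lower bound}

In the example above, $g_i=2q+\gamma h_i$, where $h_i$ is a union of $\kappa$ equal complete bipartite graphs. We measure how far a general system is from this form.

Let $\tau$ be a small constant, to be fixed below, and let $q$ be small in terms of $\tau$. For a system of any density $\beta'$, put
\[h_i=g_i\one_{g_i>\tau},\qquad\rho_i=\E h_i,\qquad r_i=g_i-2q-\gamma h_i.\]
A function of two variables has two \emph{degree functions}, its averages over either variable. Let $W$ be the sum of $\E(\delta-q)^2$ over the six degree functions $\delta$ of $h_1,h_2,h_3$. Define
\begin{gather*}
V=\sum_i\E(d_i-\beta)^2,\qquad R=\sum_i\E\min(r_i^2,q|r_i|),\\
L=q\Big|\sum_i\rho_i-3q-\frac{3(\beta'-\beta)}{3-4q}\Big|,\qquad
\Delta=V+W+R+L,\qquad\Gamma=\sum_i\E(1-h_i)h_jh_l.
\end{gather*}
If $\beta'=\beta$, then expanding the degrees about $q$ gives
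\begin{equation}\label{paths}
\sum_i\E h_jh_l=3q^2+O(W+L),\qquad t(h)=q^2-\Gamma/3+O(W+L).
\end{equation}

Our first lemma disposes of the values of $g_i$ below $\tau$.

\begin{lemma}\label{light}
Every system of density $\beta$ satisfies
\[T(\g)\ge\psi(\alpha)+V+q^2-t(h)-O(\tau(\Delta+\Gamma)).\]
\end{lemma}

\begin{proof}
By \eqref{expand} and \eqref{theta}, we must show that $t(g)\le\theta+t(h)-q^2+O(\tau(\Delta+\Gamma))$. Let $w_i=2q+\gamma h_i$, so that $g_i=w_i+r_i$. Note that
\[|r_i|\le\min(\tau,2q+g_i),\qquad r_i\le\tau(1-h_i).\]
We have
\[t(g)=t(w)+\sum_i\E r_iw_jw_l+\E(g_1r_2r_3+r_1w_2r_3+r_1r_2w_3).\]
By \eqref{paths}, $t(w)=\theta+t(h)-q^2+O(q(\Delta+\Gamma))$.

The degree functions of $r_i$ have squared $L^2$ norm $O(V+W)$, so $\E r_ih_j=q\E r_i+O(\Delta)$. Also $\sum\E r_i=\gamma(3q-\sum\rho_i)=O(L/q)$, and $\sum\E r_ih_jh_l\le\tau\Gamma$. Therefore $\sum\E r_iw_jw_l\le\tau\Gamma+O(q\Delta)$.

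By symmetry, it remains to bound $\E|r_1||r_2|(2q+g_3)$. The part where $|r_1|,|r_2|\le q$ is at most $R\|2q+g_3\|_2\lesssim\sqrt q\,R$. The part where $|r_1|>q$ is at most $\tau\E[n(2q+d_2)]$, where $n=\E(|r_1|\one_{|r_1|>q}|x_2)$. If $d_2\le2\beta$ then $n(2q+d_2)\le8qn$. Otherwise $n(2q+d_2)\le(2q+d_2)^2\lesssim(d_2-\beta)^2$. So this part is $O(\tau(R+V))$, and likewise for $|r_2|>q$.
\end{proof}

The next lemma is the main inequality of the paper. It is here that we use the fact that the $g_i$ are marginals of one bounded function.

\begin{lemma}\label{key}
There is an absolute $c>0$ such that, if $\tau$ is sufficiently small and $q$ is sufficiently small in terms of $\tau$, then every kernel of density $\alpha$ satisfies $T(f)\ge\psi(\alpha)+c\Delta$.
\end{lemma}

\begin{proof}
Put $g=1-f$, $\Phi=\sum\E h_i(1-h_i)$ and $D=\Delta+\Gamma+q\Phi$. From the definitions, $D\lesssim V+q^2$. By \eqref{expand}--\eqref{theta}, $T(f)-\psi(\alpha)\ge\frac23V-9q^2$, which proves the lemma if $V\ge27q^2$. So we may assume that $D\lesssim q^2$. We write $o(D)$ for $O_\tau(\sqrt q\,D)$.

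Let $u_i=\one_{g_i>\tau}$, and define
\[\omega=(u_1+u_2+u_3-1)_+,\qquad B=\beta+\E\omega,\qquad e_i=d_i+\E(\omega|x_i)-B.\]
Note that $\E e_i=0$. Call $x_i$ \emph{good} if $d_i(x_i)\le3\beta$, and \emph{bad} otherwise.

\begin{claim}\label{overlap}
We have $B=3q+O_\tau(D)$, and $\E e_i^2\one_{\rm good}\le\E(d_i-\beta)^2\one_{\rm good}+o(D)$.
\end{claim}

Let $\delta$ be a degree function of $h_i$, and $\delta'$ the corresponding one of $u_i$. Then $\delta\le\delta'\le\delta/\tau$ and $\E(\delta'-\delta)\le\Phi/\tau$. Considering $\delta\le2q$ and $\delta>2q$ separately gives $(\delta'-\delta)^2\lesssim_\tau q(\delta'-\delta)+(\delta-q)^2$. Also $(1-u_i)u_ju_l\le\tau^{-2}(1-h_i)h_jh_l$. Thus $W$, $L$ and $\Gamma$ remain $O_\tau(D)$ when $h$ is replaced by $u$. Now
\[\omega=\tfrac23\sum_iu_ju_l+\tfrac13\omega',\qquad\omega'=\sum_i(1-u_i)u_ju_l,\]
so the analogue of \eqref{paths} for $u$ gives $\E\omega=2q^2+O_\tau(D)$. This is the first assertion.

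Let $x_1$ be good, and let the degrees of $u_2,u_3$ at $x_1$ be $q+\e_2,q+\e_3$. Both are $O_\tau(q)$, so
\[\E(u_2u_3|x_1)=q^2+O_\tau(q|\e_2|+q|\e_3|).\]
Expanding the degree of $u_1$ about $q$ and using Cauchy--Schwarz gives
\[\E(u_1u_3|x_1)=q^2+q\e_3+O_\tau(\sqrt{qD}),\]
and similarly for $u_1u_2$. Finally $\omega'\le u_2+u_3$, so $\E(\omega'|x_1)^2\lesssim_\tau q\E(\omega'|x_1)$. Altogether,
\[\E\big[(\E(\omega|x_1)-\E\omega)^2\one_{\rm good}\big]\lesssim_\tau qD,\]
and Claim~\ref{overlap} follows from the triangle inequality.

\medskip
In particular, we may assume that $2q\le B\le4q$. Put $s_i=\E h_i^2$, $s=\sum s_i$ and $J=\E g\one_{u_1=u_2=u_3=0}$. Since $\E gu_i=\rho_i$, the definition of $\omega$ gives
\begin{equation}\label{mass}
s+\Phi+J=\sum_i\rho_i+J\le B.
\end{equation}
Choose $p_i\ge\rho_i$ with $\sum p_i=B$, and let $b_i=B-p_i$.

At a point $x_1$, let $a,a'$ be the degrees of $h_2,h_3$, and let $\tilde a,\tilde a'$ be the degrees of $h_2^2,h_3^2$. Set
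\[\phi=2\sqrt{\tilde a\tilde a'},\qquad\Theta=p_1-\E(gh_1|x_1),\qquad\zeta=b_1+e_1+\Theta-\phi.\]
Then $0\le\Theta\le p_1$. Averaging $g(h_1+u_2+u_3)\le g+\omega$ over $x_2,x_3$ shows that
\begin{equation}\label{degree}
\phi\le a+a'\le b_1+e_1+\Theta,
\end{equation}
so $\zeta\ge0$. Writing $z_1=\E(\sqrt{\tilde a}-\sqrt{\tilde a'})^2$, we have
\begin{equation}\label{means}
\E\Theta=p_1-s_1,\qquad\E\phi=s-s_1-z_1,\qquad\E\zeta=B-s+z_1.
\end{equation}
Define $z_2,z_3$ symmetrically, and put $Z=\sum b_iz_i$ and $\Lambda=Z+B(B-s)$. With $n_i=\sqrt{s_i}$, the triangle inequality in $L^2$ gives $z_i\ge(n_j-n_l)^2$.

\begin{claim}\label{triangles}
We have $12(V+q^2-t(h))\ge V+\Lambda/60-o(D)$.
\end{claim}

By AM--GM, $12t(h)\le4\sum_i\E(h_jh_l)^{3/2}$. By Cauchy--Schwarz and \eqref{degree},
\[4\E((h_2h_3)^{3/2}|x_1)\le4\sqrt{a\tilde a\,a'\tilde a'}\le(b_1+e_1+\Theta)\phi.\]
Substituting $\phi=b_1+e_1+\Theta-\zeta$, and using $\Theta\le p_1$, we get
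\begin{align*}
(b_1+e_1+\Theta)\phi&=b_1\phi+b_1e_1+B\Theta+e_1(\phi-b_1)+\Theta(\phi-B)\\
&\le b_1\phi+b_1e_1+B\Theta+e_1^2+2e_1\Theta-(e_1+\Theta)\zeta.
\end{align*}
If $e_1+\Theta\ge0$, the last two terms sum to at most $10e_1^2+B\Theta/10$. Otherwise $e_1<0$ and $\zeta\le b_1$, and they sum to at most $|e_1|\zeta\le10e_1^2+b_1\zeta/40$. Thus
\[4\E((h_2h_3)^{3/2}|x_1)\le b_1\phi+b_1e_1+\tfrac{11}{10}B\Theta+\tfrac1{40}b_1\zeta+11e_1^2.\]
At a bad point this remains true with $(d_1-\beta)^2$ in place of $e_1^2$. Indeed, there $e_1\ge0$, and the left side is at most $4d_1^2\le11(d_1-\beta)^2$.

Average, sum over the three coordinates, and use \eqref{means} and Claim~\ref{overlap}. This yields
\begin{equation}\label{summed}
12t(h)\le B^2+\sum_ip_is_i-\tfrac{39}{40}Z+\tfrac3{20}B(B-s)+11V+o(D).
\end{equation}

Let $y_i=s_i-\frac23\sum_{j\ne i}(n_i-n_j)^2$, so that $\sum p_is_i-\frac23Z\le\sum p_iy_i$. Cauchy--Schwarz gives $\frac27s_i\le\frac12s_j+\frac23(n_i-n_j)^2$, and adding this over $j\neq i$ shows that $y_i\le s/2$. Next, $(s_i-s_j)^2\le2(s_i+s_j)(n_i-n_j)^2$, so
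\[\sum_is_iy_i\le\sum_is_i^2-\tfrac13\sum_{i<j}(s_i-s_j)^2=\tfrac13s^2.\]
As $p_i\ge s_i$, it follows that
\[\sum_ip_iy_i\le\tfrac13s^2+\tfrac12s(B-s)\le\tfrac13B^2-\tfrac16B(B-s).\]
Insert this in \eqref{summed}. Since $\frac43B^2=12q^2+o(D)$, we obtain Claim~\ref{triangles}.

\begin{claim}\label{control}
We have $\Delta+q\Phi\lesssim V+\Lambda+o(D)$.
\end{claim}

By \eqref{mass} and Claim~\ref{overlap}, $q\Phi+qJ+L\lesssim\Lambda+o(D)$. It remains to bound $W$ and $R$.

We have $(s_j-s_l)^2\le2b_iz_i\le2Z$ and $0\le p_i-s_i\le B-s$, so $(b_i-2B/3)^2\lesssim\Lambda$. This implies $qz_i\lesssim\Lambda$: either $b_i\ge B/3$, or $Bz_i\le B^2\lesssim\Lambda$. By \eqref{means}, the non-negative function
\[Q=(a-\tilde a)+(\sqrt{\tilde a}-\sqrt{\tilde a'})^2+\Theta+\zeta\]
therefore satisfies $q\E Q\lesssim\Lambda$. Writing $2\tilde a=(\tilde a-\tilde a')+(\sqrt{\tilde a}-\sqrt{\tilde a'})^2+\phi$, we see that
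\[|a-q|\lesssim Q+|\tilde a-\tilde a'|+|b_1-2q|+|e_1|.\]
At a good point, $|a-q|\lesssim q$ and $(\tilde a-\tilde a')^2\lesssim qQ$, so
\[(a-q)^2\lesssim qQ+(b_1-2q)^2+e_1^2.\]
At a bad point, $(a-q)^2\lesssim(d_1-\beta)^2$. The other five degree functions are symmetric to this one, so $W\lesssim V+\Lambda+o(D)$.

For $R$, let $g^*=1-\prod(1-h_i)$. Then $\E(1-g)g^*\le\Phi$ and $\E g(1-g^*)\le J+\Phi$, so $\|g-g^*\|_1\le J+2\Phi$. If $\delta_1(x_2)$ and $\delta_2(x_1)$ are the degrees of $h_1$ and $h_2$, then
\[r_3=(g_3-g_3^*)-(1-h_3)\E(h_1h_2|x_1,x_2)+(1-h_3)(\delta_1+\delta_2-2q).\]
The first two terms have total $L^1$ norm at most $J+2\Phi+\Gamma$, and the last has squared $L^2$ norm $O(W)$. Since $\min((x+y)^2,q|x+y|)\le2q|x|+4y^2$, we get $R\lesssim q(J+\Phi+\Gamma)+W$. As $q\Gamma=o(D)$, this proves Claim~\ref{control}.

\medskip
Let $Y=V+q^2-t(h)$. Claims~\ref{triangles} and~\ref{control} give $\Delta+q\Phi\le CY+o(D)$, and \eqref{paths} gives $\Gamma\le3Y+O(\Delta)$. Hence $Y\ge c'D$ for an absolute $c'>0$, once $q$ is small in terms of $\tau$. By Lemma~\ref{light}, $T(f)-\psi(\alpha)\ge(c'-O(\tau))D$, as required.
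\end{proof}

Fix $\tau$ small enough for Lemma~\ref{key}, and so that the error term in Lemma~\ref{light} is at most $(\Delta+\Gamma)/12$. The kernels in a model need not have density $\alpha$, so we next remove that assumption.

\begin{lemma}\label{tangent}
Let $q$ be sufficiently small, and let $\ell$ be the tangent line to $\psi$ at $\alpha$. Every kernel satisfies $T(f)\ge\ell(\E f)+c\Delta$, for an absolute $c>0$.
\end{lemma}

\begin{proof}
Let $\beta'=1-\E f$, and let $K$ be a large constant. Suppose first that $\beta'\ge Kq$. Then $\ell(\E f)=1-3\beta'+O(q\beta')$, and $\Delta\lesssim\sum\E d_i^2$. Since $\sum\E d_i^2\ge3\beta'^2$, \eqref{expand} and \eqref{goodman} give $T(f)-\ell(\E f)\ge\frac13\sum\E d_i^2$, which suffices.

Otherwise write $\beta'=3q'-2q'^2$ with $0\le q'\lesssim q$, and use primes for quantities defined with $q'$ in place of $q$. Lemma~\ref{key} applies with $q'$, the case $q'=0$ being trivial. Since $\psi''\ge2$ near $1$, it gives
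\[T(f)\ge\ell(\E f)+(\beta'-\beta)^2+c\Delta'.\]
So it is enough to check that $\Delta\lesssim\Delta'+(q'-q)^2$. This is immediate for $V$ and $W$. If $q'<q/2$, then $R+L\lesssim q^2\lesssim(q'-q)^2$. If $q'\ge q/2$, use $|r_i-r_i'|\le2|q-q'|$ for $R$, and
\[q'-q-\frac{\beta'-\beta}{3-4q}=\frac{2(q'-q)^2}{3-4q}\]
for $L$.
\end{proof}

\subsection{Integrality}

If $\Delta$ and $\Gamma$ are small, then the $h_i$ behave like unions of $\kappa$ complete bipartite graphs, and $\kappa$ must be close to an integer. To get a bound linear in $\Delta+\Gamma$, we count these components with singular values.

\begin{lemma}\label{integer}
Every system of density $\beta$ satisfies $\|\kappa\|q^3\lesssim\Delta+\Gamma$.
\end{lemma}

\begin{proof}
Let $E=(\Delta+\Gamma)/q^2$. Write each of the six degree functions of $h$ as $q(1+\e)$. Summing over the six, we have $\sum\E\e^2\le E$ and $\sum\E\e=O(E)$. To each associate $\bar\e=\min(\e,1)$ and
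\[\lambda=\max(1+\e,1/2)^{-1/2}=1-\bar\e/2+O(\bar\e^2).\]
Note that $|\bar\e|\le\min(1,|\e|)$ and $|\bar\e-\e|\le\e^2$.

Let $K_i$ be the integral operator given by $q^{-1}h_i\lambda\lambda'$, where $\lambda,\lambda'$ come from the two degree functions of $h_i$. Since $\lambda^2/q$ is at most the reciprocal of the degree, Cauchy--Schwarz shows that $K_i$ has norm at most $1$.

We have $\E h_i\bar\e=q(\E\e+O(E))$ and $\E h_i\bar\e^2=O(qE)$. Hence
\[\|K_i\|_{\rm HS}^2\le q^{-2}\E h_i\lambda^2\lambda'^2=\kappa\big(1-\tfrac12(\E\e+\E\e')+O(E)\big),\]
and so $\frac13\sum\|K_i\|_{\rm HS}^2\le\kappa+O(\kappa E)$.

The cyclic product of the three operators has trace
\[q^{-3}\E h_1h_2h_3\Big(1-\tfrac12\sum\bar\e+O\Big(\sum\bar\e^2\Big)\Big).\]
Suppose $\e$ depends on $x_1$. In its terms we may replace $h_1h_2h_3$ by $h_2h_3$ at cost $O(\Gamma)$, and $\E(h_2h_3|x_1)$ is a product of two degree functions. Thus $\E h_1h_2h_3\bar\e=q^2(\E\e+O(E))$ and $\E h_1h_2h_3\bar\e^2=O(q^2E)$. The other coordinates are symmetric. With \eqref{paths}, the trace is therefore $\kappa+O(\kappa E)$.

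Let $\sigma_n\in[0,1]$ be the product of the $n$th largest singular values of the three operators. By Horn's inequality \cite[Section 3.3]{hj}, the trace of their product is at most $\sum\sigma_n$. Using AM--GM as well,
\[\kappa-O(\kappa E)\le\sum_n\sigma_n\le\sum_n\sigma_n^{2/3}\le\tfrac13\sum_i\|K_i\|_{\rm HS}^2\le\kappa+O(\kappa E).\]
For $\sigma\in[0,1]$ we have $\sigma^{2/3}-\sigma\ge\sigma(1-\sigma)/3\ge\|\sigma\|/6$. So $\sum\sigma_n$ is within $O(\kappa E)$ both of $\kappa$ and of an integer.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{groups}]
The upper bounds are \eqref{known} and Section~\ref{upper}. For the lower bound, consider a model of density $\alpha$, and let $S=\max(\Tl,\Tg)-\psi(\alpha)$.

We glue its kernels into one system $\g$. Let each $X_i$ be $G\times I$, where $(a,k)$ has mass $\mu_a(k)/N$. For $v=(a_1,a_2,a_3)\in P$, put
\[g_i((a_j,k_j),(a_l,k_l))=1-f_i^v(k_j,k_l).\]
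Both degree functions at $(a_i,k_i)$ equal the average of $\E(1-f^v|k_i)$ over those $v$ with $i$th coordinate $a_i$. So $\g$ is a system. Its density is $\beta$, and $T(\g)=\Tg$.

The degree functions of $g_i$ and $h_i$, and the expression inside the absolute value in $L$, are averages of the corresponding quantities for the kernels $f^v$. So is $R$. By Jensen's inequality, $\Delta(\g)\le\E_v\Delta(f^v)$, and Lemma~\ref{tangent} gives
\[\Tl\ge\psi(\alpha)+c\Delta(\g).\]
On the other hand, Lemma~\ref{light} and \eqref{paths} give
\[\Tg\ge\psi(\alpha)+\Gamma(\g)/4-O(\Delta(\g)).\]
Hence $\Delta(\g)+\Gamma(\g)\lesssim S$, and Lemma~\ref{integer} shows that $S\gtrsim\|\kappa\|q^3$.

Now let $A$ have density at least $\alpha$. By deleting points we may assume that its density is $\alpha+o(1)$. Apply Theorem~\ref{model} with $\e\to0$. The bound just proved is continuous in the density of the model, so the theorem follows.
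\end{proof}

\begin{proof}[Proof of Theorem~\ref{polygon}]
Let $\ell_k$ be the line meeting $\psi$ at $\alpha_k$ and $\alpha_{k+1}$. For $k\le\kappa\le k+1$,
\[0\le\ell_k(\alpha)-\psi(\alpha)\lesssim(\alpha-\alpha_k)(\alpha_{k+1}-\alpha)\lesssim\|\kappa\|\kappa^{-4}.\]
By Theorem~\ref{groups}, for large $k$ we have $m\ge\ell_k$ on $[\alpha_k,\alpha_{k+1}]$, with equality at both ends.

By Lemma~\ref{tangent}, $m$ lies above the tangents to $\psi$ at $\alpha_k$ and $\alpha_{k+1}$. The first lies above $\ell_k$ to the left of $\alpha_k$, and the second does so to the right of $\alpha_{k+1}$. Thus $m\ge\ell_k$ everywhere, and $m'=\ell_k$ on $[\alpha_k,\alpha_{k+1}]$.

The bounds on $M-m'$ now follow from Theorem~\ref{groups} and the display. Both $M$ and $m$ lie strictly above the chord $\ell_k$ inside the interval and meet it at the ends, so neither is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threequarters}]
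Mandache's kernel on $\{0,1\}^3$, which is $0$ when all coordinates agree and $1$ otherwise, has density $3/4$ and $T=13/32$. By \eqref{known}, it suffices to show that $m(3/4+x)\ge13/32+7x/4$.

The right side is negative for $x<-1/4$, so assume $|x|\le1/4$. In Lemma~\ref{parseval} we have $\sigma^2=1/16-y$, where $y=x/6+x^2/3$ and $|y|\le|x|/4$. Since $\sigma\le2\sigma^2+1/8$,
\[\sigma^3\le2\sigma^4+\frac{\sigma^2}8=\frac1{64}-\frac{3y}8+2y^2\le\frac1{64}-\frac x{16}+\frac{x^2}8.\]
Also $(3/4+x)^3\ge27/64+27x/16+2x^2$. Subtracting gives the required bound.
\end{proof}

We have not computed $k_0$, but some restriction on $\kappa$ is necessary. At $\alpha=\alpha_{11}$ we have $\psi(\alpha)=\frac{99}{100}\alpha^3$, while a multiple of Mandache's kernel achieves $\frac{26}{27}\alpha^3$.

Two questions about \eqref{known} remain open. The first is whether $\MZ=m'$ also for $\alpha<1/2$; the only use we made of the range of $\alpha$ was in \eqref{cross}. The second is whether $M=m$ in groups. Near density $1$, our results show that $M-m'$ and $m-m'$ vanish at the same points and have the same order of magnitude, but not that they are equal. We also do not improve the estimates of \cite{fsssz} as $\alpha\to0$, which are tied to the bounds in the triangle removal lemma.

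\end{document}
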